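\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sC}{\mathscr C}
\newcommand{\bm}{\mathbf m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mes}{mes}

\title{A Radon inversion formula for real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

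\begin{document}

\begin{abstract}
Let $G$ be a reductive group over $\RR$ or $\CC$, and let $MU$ and $MU^-$ be opposite parabolic subgroups. We prove that the Radon transform from $G/U$ to $G/U^-$ is bijective on smooth $K$-finite functions with a one-sided support condition, and we find its inverse in closed form. The inverse is an integral over an imaginary cycle in $K_\CC$, followed by a differential operator given by Weyl's dimension formula. The same formula holds for all functions that extend holomorphically to $K_\CC$. For a natural class of functions with separated variables, such an extension is also necessary for lying in the image.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some notation}
\subsubsection{}
Let $G$ and $G_\CC$ be the groups of real and complex points of a connected reductive group over $\RR$. Complex groups are included by restriction of scalars. Fix a maximal compact subgroup $K\subset G$, with Cartan involution $\theta$ and complexification $K_\CC\subset G_\CC$. Let $P=MU$ be a parabolic subgroup with $\theta(M)=M$, and let $P^-=MU^-$ be its opposite. Put $K_M:=K\cap M$ and
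\[ \delta(m):=\bigl|\det \Ad(m)|_{\fu}\bigr|,\qquad m\in M. \]

\subsubsection{}
The Iwasawa decomposition identifies both $G/U$ and $G/U^-$ with $X:=K\times_{K_M}M$. A function on either space is thus a function $f(k,m)$ on $K\times M$ with $f(kl,m)=f(k,lm)$ for $l\in K_M$. In particular $\delta$ is a function on both.

Let $\sC$ be the space of smooth functions $X\to\CC$ on whose support $\delta$ is bounded above. We call $f$ \emph{$K$-entire} if it extends to a smooth function on $K_\CC\times M$ that is holomorphic in the first variable. The extension is unique, and we denote it by $f$ as well. Let
\[ \cC\subset\cE\subset\sC \]
be the subspaces of $K$-finite and of $K$-entire functions. We add a subscript $+$ when these are regarded as functions on $G/U$, and a subscript $-$ for $G/U^-$.

\subsection{Subject of this article}
The Radon transform, or long intertwining operator, is
\[ R:\sC_+\to\sC_-,\qquad Rf(g)=\int_{U^-}f(gu)\,du. \]
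Suppose that $G=\SL_n(F)$ with $F=\RR$ or $\CC$, that $P$ is the stabilizer of a line, and that $f$ factors through $F^n\setminus\{0\}$. Then $R$ integrates $f$ over affine hyperplanes. In this case J.~Wang \cite{W1} proved that $R$ is bijective on $K$-finite functions, with one inversion formula for each $K$-type. He also showed, for $F=\RR$, that surjectivity fails for general smooth functions.

We prove that, for \emph{every} $G$ and $P$, the operator $R$ gives isomorphisms $\cC_+\to\cC_-$ and $\cE_+\to\cE_-$. The inverse is given by a single formula:
\begin{equation}\label{eqn:intro}
(R^{-1}\varphi)(k,m)=\delta(m)^{-1}\,D\int_\Sigma \varphi\bigl(k\kappa,\ \bm(\kappa)m\bigr)\,d\lambda(\kappa).
\end{equation}
Here $\bm(\kappa)$ is the middle factor of $\kappa\in U^-_\CC M_\CC U_\CC$, and $\Sigma$ is the set of $\kappa\in\exp(i\fk)$ for which $\bm(\kappa)$ is real. The probability measure $\lambda$ comes from the invariant measure on the complex flag variety. The operator $D$ is an explicit bi-invariant differential operator on $M$ of order $\dim U$.

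The formula implies a support theorem, and the invertibility of all the other standard intertwining operators. We also show that $K$-entireness is the natural limit of the theorem: a function $\psi(k)h(\log\delta(m)^{-1})$, with $h$ a nonzero nonnegative test function, lies in $R(\sC_+)$ exactly when $\psi$ is entire. For arbitrary smooth functions we describe the image only by a convergence criterion.

\subsection{Motivation and earlier work}
The inverse of $R$ is the local ingredient in the invariant bilinear form on automorphic forms that Drinfeld and Wang \cite{DW} defined for $\SL_2$. For split groups over non-Archimedean fields, $R$ is inverted by the Bernstein map of Bezrukavnikov and Kazhdan; see \cite{BK} and \cite[\S2]{W2}. This allowed Wang \cite{W2} to construct the form for all split groups over function fields. He notes in \cite[\S1.1]{W2} that over number fields the Gindikin--Karpelevich formula handles $K$-invariant functions, and he leaves the general case pending a better understanding of the Archimedean intertwining operator. We solve the local inversion problem. The global application is not carried out here.

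Invertibility on an individual induced representation with generic parameter is classical \cite{KS}, and polynomial estimates in the parameter can be found in \cite{BS}. Our problem requires inverting a matrix-valued convolution on the group $M$, in general noncommutative, while controlling supports. Support theorems for the related horospherical transforms on symmetric spaces are due to Helgason and Kuit; see \cite{Ku}.

Several ingredients of \eqref{eqn:intro} have precedents. On $\RR^n$, inversion one spherical harmonic at a time goes back to Cormack \cite{Co} and Deans \cite{De}. Evaluating $K$-finite functions on $\exp(i\fk)$ is the device behind Flensted-Jensen's duality \cite{FJ}. Gindikin \cite{Gi} uses the Weyl dimension polynomial as a differential operator to invert a horospherical transform on compact symmetric spaces. Scalar integrals over bounded domains in horocycles occur in the $c$-functions of causal symmetric spaces \cite{KO}. Formula \eqref{eqn:pPi} below is a matrix form of the classical expression of the $c$-function through finite-dimensional spherical representations.

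\subsection{Structure of the article}
In \S\ref{sect:radon} we write $R$ as an average over $K$. In \S\ref{sect:cycle} we construct $\Sigma$ and $\lambda$. The main result is Theorem~\ref{thm:main}, proved in \S\ref{sect:inv} by testing against finite-dimensional representations, where it reduces to Schur orthogonality for the compact form of $G_\CC$. The necessity of entireness is Theorem~\ref{thm:sharp}. In \S\ref{sect:Rn} we recover the isomorphism of \cite{W1} and make \eqref{eqn:intro} explicit on $\RR^n$.

\section{Recollections on the Radon transform}\label{sect:radon}

\subsection{Matrices}
We realize $G_\CC$ as a subgroup of $\GL_N(\CC)$ stable under conjugation $g\mapsto\bar g$ and under transposition, so that $G$ consists of the real matrices in $G_\CC$ and $\theta(g)={}^tg^{-1}$. Put $g^*:={}^t\bar g$. Then $K_\CC=G_\CC\cap O(N,\CC)$, and $G_u:=G_\CC\cap U(N)$ is a compact form of $G_\CC$. The map $g\mapsto g^*$ preserves $M_\CC$ and exchanges $U_\CC$ with $U^-_\CC$.

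The word \emph{positive} will mean positive definite Hermitian. Each of $G_\CC$, $M_\CC$, $K_\CC$, $K_{M,\CC}$ contains the polar factors of its elements and the real powers of its positive elements. The positive elements of $K_\CC$ form $\exp(i\fk)$, and they satisfy $\bar\kappa=\kappa^{-1}$.

For $g=u^-mu$ in the big cell $U^-_\CC M_\CC U_\CC$, put $\bm(g):=m$. Haar measures on compact groups have mass $1$.

\subsection{The semigroup $S$}\label{sect:S}
Representations of the complex groups above are finite-dimensional and algebraic. They carry inner products for which $g^*$ acts as the adjoint of $g$.

Let $V$ be an irreducible representation of $G_\CC$. Then $E:=V^{U_\CC}$ is an irreducible representation $\pi_V$ of $M_\CC$, and $E^\perp=\fu^-_\CC V$. If $p:V\to E$ is the orthogonal projection, then
\begin{equation}\label{eqn:compress}
p\,V(g)|_E=\pi_V(\bm(g))
\end{equation}
for $g$ in the big cell.

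Choose a maximal torus of $M_\CC$ and a positive system for $G_\CC$ that contains the set $\Delta(\fu)$ of roots in $\fu_\CC$. Write $\rho=\rho_M+\rho_U$ for the half-sum of the positive roots. The character $\chi:=\det\Ad|_{\fu_\CC}$ of $M_\CC$ has weight $2\rho_U$, and $|\chi|=\delta$ on $M$. We have $\langle\rho_U,\alpha^\vee\rangle>0$ for $\alpha\in\Delta(\fu)$. Hence, for every irreducible representation $\pi$ of $M_\CC$,
\begin{equation}\label{eqn:twist}
\pi\otimes\chi^n\ \text{ is of the form }\pi_V\text{ for all large }n.
\end{equation}

Let $v_+$ and $v_-$ be unit vectors in $\bigwedge^{\dim U}\fg_\CC$ spanning the top exterior powers of $\fu_\CC$ and $\fu^-_\CC$. The lines through them have stabilizers $P_\CC$ and $P^-_\CC$, and $M_\CC$ acts on these lines by $\chi$ and $\chi^{-1}$. In particular $\chi$ itself is of the form $\pi_V$.

Define
\[ S:=\{m\in M \mid \|\pi_V(m)\|\le1\ \text{for all irreducible }V\}. \]
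This is a closed subsemigroup containing $K_M$, and $\delta\le 1$ on it.

\begin{lem}\label{lem:S}
There is $b>0$ such that $\|s^{\pm1}\|\le\delta(s)^{-b}$ for $s\in S$. In particular $S\cap\{\delta\ge\epsilon\}$ is compact for every $\epsilon>0$.
\end{lem}
\begin{proof}
Apply \eqref{eqn:twist} to the irreducible constituents of the $M_\CC$-module $\CC^N$ and of its dual.
\end{proof}

\subsection{Radon transform}
Normalize the Haar measure on $U^-$ so that $\int_{U^-}\Psi=\int_K\Psi$ for all measurable $\Psi\geq0$ on $G$ with $\Psi(gmu)=\delta(m)^{-1}\Psi(g)$; see \cite[Ch.~VIII]{Kn}.

Almost every $\kappa\in K$ lies in the big cell, and then $\bm(\kappa)\in S$ by \eqref{eqn:compress}. For $F\in\sC$ put
\begin{equation}\label{eqn:T}
TF(k,m):=\int_K F\bigl(k\kappa,\ \bm(\kappa)^{-1}m\bigr)\,d\kappa .
\end{equation}
When $m$ stays in a compact set, the integrand vanishes unless $\delta(\bm(\kappa))\ge\epsilon$ for some $\epsilon>0$. Then $\bm(\kappa)$ stays in a compact set by Lemma~\ref{lem:S}. So the integral converges and may be differentiated under the integral sign. It follows that $T$ preserves $\sC$, $\cE$ and $\cC$.

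\begin{prop}\label{prop:T}
For $f\in\sC_+$ one has $Rf=T(\delta f)$.
\end{prop}
\begin{proof}
Conjugating the variable of integration by $m$ gives
\[ Rf(km)=\delta(m)\int_{U^-}f(ku^-m)\,du^-. \]
Apply the normalization of the measure to $\Psi(u^-m'u):=\delta(m')^{-1}f(ku^-m)$. For $\kappa=u^-\bm(\kappa)u$ we have $u^-m\in\kappa\,\bm(\kappa)^{-1}m\,U$. Therefore $\delta(m)\Psi(\kappa)=(\delta f)(k\kappa,\bm(\kappa)^{-1}m)$.
\end{proof}

\section{The cycle $\Sigma$}\label{sect:cycle}

\subsection{The open orbit in the flag variety}
Let $Y:=G_\CC/P_\CC$, and let $dy$ be its $G_u$-invariant probability measure. We have $\fk+\operatorname{Lie}P=\fg$ and $K_\CC\cap P_\CC=K_{M,\CC}$. So the $K_\CC$-orbit of the base point,
\[ Y^\circ=K_\CC/K_{M,\CC}, \]
is Zariski open in $Y$ and has full measure.

Any $x\in G_\CC$ can be written as $gcu$ with $g\in G_u$, $u\in U_\CC$, and $c\in M_\CC$ positive. Then $x^*x=u^*c^2u$. Thus every positive element of $G_\CC$ lies in the big cell and has positive image under $\bm$. Put
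\[ \Sigma:=\{\kappa\in\exp(i\fk)\mid \bm(\kappa)\in M\}. \]
This is a closed subset of $K_\CC$, stable under conjugation by $K_M$.

The next lemma is a case of Mostow's decomposition \cite{Mo}. We include the short proof.

\begin{lem}\label{lem:mostow}
For each positive $c\in M_\CC$ there is a unique positive $l\in K_{M,\CC}$ such that $lcl$ is real. It depends continuously on $c$.
\end{lem}
\begin{proof}
Since $\bar l=l^{-1}$, the condition says that $w=l^2$ satisfies $wcw=\bar c$. This equation has exactly one positive solution in $\GL_N(\CC)$, namely
\[ w=c^{-1/2}\bigl(c^{1/2}\bar c\,c^{1/2}\bigr)^{1/2}c^{-1/2}\in M_\CC. \]
Conjugating the equation shows that $\bar w^{-1}$ is also a positive solution. Hence ${}^tw=\bar w=w^{-1}$, which means that $w\in K_{M,\CC}$.
\end{proof}

\begin{prop}\label{prop:orbit}
The map $(k,\kappa)\mapsto k\kappa^{1/2}P_\CC$ induces a homeomorphism $K\times_{K_M}\Sigma\to Y^\circ$.
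\end{prop}
\begin{proof}
For $x\in K_\CC$ and $l\in K_{M,\CC}$ we have $\bm((xl)^*xl)=l^*\bm(x^*x)l$. Write $l$ as a positive element times an element of $K_M$. By Lemma~\ref{lem:mostow}, the $l$ with $(xl)^*xl\in\Sigma$ form a single coset $l_0K_M$, where $l_0$ depends continuously on $x$. The polar decomposition $xl=k\kappa^{1/2}$ now provides a continuous inverse.
\end{proof}

Since $dy$ is $K$-invariant, there is a unique $K_M$-invariant probability measure $\lambda$ on $\Sigma$ such that
\begin{equation}\label{eqn:lambda}
\int_Y\phi(y)\,dy=\int_\Sigma\int_K\phi(k\kappa^{1/2}P_\CC)\,dk\,d\lambda(\kappa)
\end{equation}
for all integrable $\phi$.

\subsection{Properties of $\Sigma$}

\begin{lem}\label{lem:Sigma}
(i) The involution $\kappa\mapsto\kappa^{-1}$ preserves $\Sigma$, $\lambda$, and $\bm|_\Sigma$.

(ii) For $\kappa\in\Sigma$ one has $\bm(\kappa)^{-1}\in S$.

(iii) There are $C,b>0$ such that $\|\kappa^{\pm1}\|\le C\,\delta(\bm(\kappa))^b$ for $\kappa\in\Sigma$. In particular $\delta\circ\bm:\Sigma\to[1,\infty)$ is proper.
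\end{lem}
\begin{proof}
(i) Complex conjugation commutes with $\bm$, preserves $dy$, fixes $K$ pointwise, and acts on $\exp(i\fk)$ by inversion.

(ii) The operator $V(\kappa)$ is positive, so $V(\kappa)+V(\kappa)^{-1}\ge2$. By (i) and \eqref{eqn:compress}, compressing this inequality to $E$ gives $\pi_V(\bm(\kappa))\ge1$.

(iii) Put $c=\bm(\kappa)$ and write $\kappa=c^{1/2}n^*n\,c^{1/2}$ with $n\in U_\CC$. Then
\[ \langle\kappa v_-,v_-\rangle=\delta(c)^{-1}\|nv_-\|^2. \]
On the other hand $\kappa=\theta(\kappa)\in U_\CC\,c^{-1}U^-_\CC$, so $\langle\kappa v_-,v_-\rangle=\delta(c)$. Thus $\|nv_-\|=\delta(c)$.

The orbit map $n\mapsto nv_-$ is injective on $U_\CC$. Its image is closed, because orbits of unipotent groups in affine varieties are closed (Kostant--Rosenlicht). So it is a closed embedding, and the entries of $n$ are polynomials in $nv_-$. Hence $\|n\|\le C\delta(c)^{b}$ for suitable $C,b$. A bound of the same form holds for $\|c\|$ by (ii) and Lemma~\ref{lem:S}. Finally $\|\kappa^{-1}\|=\|\bar\kappa\|=\|\kappa\|$.
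\end{proof}

\section{Radon inversion formula}\label{sect:inv}

\subsection{The operators $T^\vee$ and $D$}
\subsubsection{}
For $\varphi\in\cE$ put
\begin{equation}\label{eqn:Tv}
T^\vee\varphi(k,m):=\int_\Sigma\varphi\bigl(k\kappa,\ \bm(\kappa)m\bigr)\,d\lambda(\kappa).
\end{equation}
When $m$ stays in a compact set, Lemma~\ref{lem:Sigma}(iii) shows that only a fixed compact part of $\Sigma$ contributes. The $K_M$-invariance of $\lambda$ shows that $T^\vee\varphi$ is a function on $X$. By Lemma~\ref{lem:Sigma}(ii), $\delta$ is bounded above on its support. Thus $T^\vee$ preserves $\cE$ and $\cC$.

\subsubsection{}
Consider the polynomial
\[ d(\Lambda):=\prod_{\alpha\in\Delta(\fu)}\frac{\langle\Lambda+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}. \]
As a function of $\Lambda+\rho_M$, it is invariant under the Weyl group of $M_\CC$. By the Harish-Chandra isomorphism, there is a unique central element $D$ of the enveloping algebra of $\fm_\CC$ that acts by $d(\Lambda)$ on modules of highest weight $\Lambda$. Weyl's dimension formula for $G_\CC$ and for $M_\CC$ gives
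\begin{equation}\label{eqn:weyl}
\pi_V(D)=\dim V/\dim E .
\end{equation}
We let $D$ act on functions on $X$ through the left regular representation in the variable $m$. Thus $Z\in\fm$ acts by $\frac{d}{dt}\big|_{t=0}F(k,e^{-tZ}m)$. Since $D$ is $\Ad(M)$-invariant, it preserves $\sC$, $\cE$, $\cC$ and commutes with $T$ and $T^\vee$.

\begin{thm}\label{thm:main}
For every $G$ and $P$, the Radon transform restricts to isomorphisms $\cC_+\to\cC_-$ and $\cE_+\to\cE_-$. In both cases
\[ R^{-1}\varphi=\delta^{-1}\,D\,T^\vee\varphi . \]
\end{thm}

The proof occupies \S\S\ref{sect:conv}--\ref{sect:proof}. For $\sigma\in\widehat K$, we write $f_\sigma$ for the $\sigma$-isotypic component of $f$ under left translation.

\begin{cor}\label{cor:supp}
The operator $R:\sC_+\to\sC_-$ is injective. If $\Omega\subset M$ is closed and $S\Omega\subset\Omega$, then $f\in\sC_+$ is supported in $K\Omega U/U$ if and only if $Rf$ is supported in $K\Omega U^-/U^-$.
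\end{cor}
\begin{proof}
The operators $T$, $T^\vee$, $D$ preserve the condition of vanishing for $m\notin\Omega$, by \eqref{eqn:T}, \eqref{eqn:Tv} and Lemma~\ref{lem:Sigma}(ii). Now use $f_\sigma=R^{-1}((Rf)_\sigma)$.
\end{proof}

\begin{rem}
One may take for $\Omega$ any set defined by upper bounds on a family of the norms $\|\pi_V(m)\|$. So the theorem also holds with the narrower support conditions used in \cite{BK,W2}, for example for functions whose support is bounded in the affine closure of $G/U$.
\end{rem}

\subsection{A formula in terms of convolution}\label{sect:conv}
Fix a finite-dimensional unitary representation $(\tau,W)$ of $K$, extended holomorphically to $K_\CC$. By Lemma~\ref{lem:S}, multiplication $S\times S\to M$ is proper. So the $\End W$-valued distributions on $M$ supported in $S$ form an algebra under convolution. It acts by
\[ (\nu*\Phi)(m)=\int\nu(dx)\,\Phi(x^{-1}m) \]
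on smooth functions $\Phi:M\to W$ on whose support $\delta$ is bounded above.

We regard $D$ as an element of this algebra supported at $1$. We also need three measures:
\begin{itemize}
\item $e:=\tau(l)\,dl$, supported on $K_M$;
\item $\mu$, the pushforward of $\tau(\kappa)\,d\kappa$ from $K$ under $\kappa\mapsto\bm(\kappa)$;
\item $\mu^\vee$, the pushforward of $\tau(\kappa)\,d\lambda(\kappa)$ from $\Sigma$ under $\kappa\mapsto\bm(\kappa)^{-1}$.
\end{itemize}

\begin{prop}\label{prop:conv}
One has $D*\mu*\mu^\vee*e=D*\mu^\vee*\mu*e=e$.
\end{prop}

Call a measure $\nu$ supported in $S$ \emph{moderate} if $\int\delta^b\,d|\nu|<\infty$ for some $b$. Convolutions of moderate measures are moderate. The measures $e$ and $\mu$ are finite, and $\mu^\vee$ is moderate by Lemma~\ref{lem:Sigma}(iii).

Let $(\pi,E)$ be an irreducible representation of $M_\CC$ with highest weight $\Lambda$. For $z\in\CC$ let $\pi_z$ be the representation $\pi\otimes\delta^z$ of $M$. Then $D$ acts in $\pi_z$ by the polynomial $d_\pi(z):=d(\Lambda+2z\rho_U)$. For moderate $\nu$, Lemma~\ref{lem:S} shows that the transform
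\[ \widehat\nu(\pi_z):=\int\nu(dx)\otimes\pi_z(x)\in\End(W\otimes E) \]
is holomorphic and bounded on a right half-plane. It takes convolution to composition.

The operator $\widehat e(\pi_z)$ is the orthogonal projection onto
\[ J:=(W\otimes E)^{K_M}, \]
which does not depend on $z$. The operators $\widehat\mu(\pi_z)$ and $\widehat{\mu^\vee}(\pi_z)$ commute with $K_M$, so they preserve $J$.

\subsection{Relation to finite-dimensional representations}

\begin{lem}\label{lem:key}
For all large integers $n$, the operators $\widehat\mu(\pi_{2n})$ and $d_\pi(2n)\,\widehat{\mu^\vee}(\pi_{2n})$ are mutually inverse on $J$.
\end{lem}
\begin{proof}
Note that $\pi_{2n}$ is the restriction of $\pi\otimes\chi^{2n}$ to $M$. By \eqref{eqn:twist}, we may assume that $\pi=\pi_{V'}$ for some $V'$.

We first show that $\widehat\mu(\pi_{2n})$ is invertible on $J$ for large $n$. By \eqref{eqn:compress},
\[ \widehat\mu(\pi_{2n})=\int_K\bigl(\tau(\kappa)\otimes p\,V'(\kappa)|_E\bigr)\,\omega(\kappa)^{2n}\,d\kappa,\qquad \omega(\kappa):=|\langle\kappa v_+,v_+\rangle|. \]
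The continuous function $\omega$ attains its maximum $1$ exactly on $K\cap P=K_M$. The first factor of the integrand is continuous, and it is the identity on $J$ when $\kappa\in K_M$. Hence $\widehat\mu(\pi_{2n})|_J\big/\int_K\omega^{2n}$ tends to $\id_J$.

Now fix a large $n$ and choose $V$ with $\pi_V=\pi\otimes\chi^{2n}$. Abbreviate $\widehat\mu(\pi_V)$ and $\widehat{\mu^\vee}(\pi_V)$ to $\widehat\mu$ and $\widehat{\mu^\vee}$. Let $\Pi$ be the orthogonal projection of $W\otimes V$ onto $I:=(W\otimes V)^K$, and write $p$ also for $1\otimes p$. Then \eqref{eqn:compress} gives
\begin{equation}\label{eqn:pPi}
\widehat\mu=p\,\Pi|_{W\otimes E}.
\end{equation}
Clearly $p(I)\subset J$. Since $\widehat\mu(J)=J$, it follows that $p(I)=J$.

For $y=xP_\CC\in Y$, let $p_y$ be the orthogonal projection of $V$ onto $V(x)E$. The operator $\int_Yp_y\,dy$ commutes with $G_u$ and has trace $\dim E$. By Schur's lemma and \eqref{eqn:weyl},
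\begin{equation}\label{eqn:schur}
d_\pi(2n)\int_Yp_y\,dy=\id_V .
\end{equation}
Take $x=k\kappa^{1/2}$ with $k\in K$ and $\kappa\in\Sigma$. The map $A:=V(x)|_E$ satisfies $A^*A=\pi_V(\bm(\kappa))$. Therefore
\[ p_y=A(A^*A)^{-1}A^*=V(x)\,\pi_V(\bm(\kappa))^{-1}\,p\,V(x^*). \]
A vector $\xi\in I$ is fixed by $K_\CC$, so $(1\otimes V(x^*))\xi=(\tau(x^*)^{-1}\otimes1)\xi$. For $\xi,\xi'\in I$ we get
\[ \langle(1\otimes p_y)\xi,\xi'\rangle=\bigl\langle\bigl(\tau(\kappa^{-1})\otimes\pi_V(\bm(\kappa))^{-1}\bigr)p\xi,\ p\xi'\bigr\rangle . \]
Integrate over $y$, using \eqref{eqn:lambda}, \eqref{eqn:schur} and Lemma~\ref{lem:Sigma}(i). The result is
\[ \langle\xi,\xi'\rangle=d_\pi(2n)\,\langle\widehat{\mu^\vee}p\xi,\ p\xi'\rangle, \]
that is, $\xi=d_\pi(2n)\,\Pi\,\widehat{\mu^\vee}p\xi$. Applying $p$ and using \eqref{eqn:pPi}, we obtain $d_\pi(2n)\,\widehat\mu\,\widehat{\mu^\vee}=\id$ on $p(I)=J$. As $J$ is finite-dimensional, the inverse is two-sided.
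\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Let $\nu$ be either $\mu*\mu^\vee*e$ or $\mu^\vee*\mu*e$, and put $\varepsilon:=D*\nu-e$. Fix $\pi$. The function
\[ \Theta(z):=d_\pi(z)\,\widehat\nu(\pi_z)-\widehat e(\pi_z) \]
is holomorphic and of polynomial growth on a right half-plane. By Lemma~\ref{lem:key} it vanishes at all large even integers. So $\Theta=0$ by Carlson's theorem.

Let $h\in C_c^\infty(\RR_{>0})$. For large $a$, write $h(r)=\frac1{2\pi i}\int_{\operatorname{Re}z=a}\tilde h(z)r^z\,dz$, where $\tilde h$ decreases rapidly on this line. Differentiation under the integral sign and Fubini's theorem give
\[ \int\varepsilon(dx)\otimes h(\delta(x))\,\pi(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=a}\tilde h(z)\,\Theta(z)\,dz=0 . \]
The distribution $h(\delta)\varepsilon$ has compact support by Lemma~\ref{lem:S}. We have shown that it annihilates the matrix coefficients of every $\pi$, and these span the regular functions on $M_\CC$. The map $m\mapsto(m,m^{-1})$ embeds $M$ as a closed submanifold of a real vector space, so regular functions are dense in $C^\infty(M)$. Thus $h(\delta)\varepsilon=0$ for all $h$, and $\varepsilon=0$.
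\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:T}, it suffices to prove that
\begin{equation}\label{eqn:TT}
DTT^\vee F=DT^\vee TF=F\qquad\text{for }F\in\cE.
\end{equation}
Suppose first that $F\in\cC$. Choose a finite-dimensional space $W\subset C^\infty(K)$ that is stable under left and right translations and contains every $\Phi(m):=F(\cdot,m)$. Let $\tau$ be the action on $W$ by right translation. Then $\Phi(lm)=\tau(l)\Phi(m)$ for $l\in K_M$, so $e*\Phi=\Phi$. The operators $T$, $T^\vee$, $D$ act on $\Phi$ by convolution with $\mu$, $\mu^\vee$, $D$. So \eqref{eqn:TT} follows from Proposition~\ref{prop:conv}.

On $\cE$, the three operators commute with the projections $F\mapsto F_\sigma$ by Fubini's theorem. A smooth function is determined by its isotypic components, so \eqref{eqn:TT} holds on all of $\cE$.
\end{proof}

\subsection{Other intertwining operators}
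Let $Q=MU_Q$ be any parabolic subgroup with Levi factor $M$. Identify $G/U_Q$ with $X$ as before, and put $R_{Q|P}f(g):=\int_{U_Q\cap U^-}f(gu)\,du$.

\begin{cor}\label{cor:pairs}
The operator $R_{Q|P}$ is an automorphism of $\cC$ and of $\cE$.
\end{cor}
\begin{proof}
Join $P$ to $Q$ by a shortest chain $P=P_0,\dots,P_r=Q$ of adjacent parabolic subgroups $P_j=MU_j$. Up to a positive constant, $R_{Q|P}$ is the composition of the operators $R_{P_j|P_{j-1}}$ wherever the iterated integral converges absolutely \cite{KS}.

Fix $j$. There is a $\theta$-stable Levi subgroup $L\supset M$ in which $P_{j-1}\cap L$ and $P_j\cap L$ are opposite maximal parabolic subgroups, and $R_{P_j|P_{j-1}}$ is integration over $U_j\cap L$. Since the chain is shortest, $U_{j-1}\cap L\subset U$. Mark the objects attached to the pair $(L,P_{j-1}\cap L)$ with a subscript $L$. The proof of Proposition~\ref{prop:T} gives $R_{P_j|P_{j-1}}f=T_L(\delta_Lf)$.

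Every character of $L_\CC$ has absolute value $1$ on $S_L$. By maximality, $\delta$ is the product of a power $\delta_L^c$ and a positive character of $L$. Here $c>0$, because $\langle\rho_U,\alpha^\vee\rangle>0$ for the roots of $U_{j-1}\cap L$. So $\delta=\delta_L^c$ on $S_L$. Consequently the integrals defining $T_L$ and $T_L^\vee$ converge absolutely and preserve $\cE$ and $\cC$, exactly as before. Proposition~\ref{prop:conv} for $L$, applied to $\tau|_{K\cap L}$, shows that $D_LT_L^\vee$ is inverse to $T_L$.
\end{proof}

\section{The non-$K$-finite situation}\label{sect:smooth}

\subsection{A convergence criterion}
A function $\varphi\in\sC_-$ lies in $R(\sC_+)$ if and only if the series
\[ \sum_{\sigma\in\widehat K}\delta^{-1}DT^\vee\varphi_\sigma \]
converges in $C^\infty(G/U)$, and then the sum is its preimage. Indeed, if $\varphi=Rf$, this is the Fourier series of the smooth function $f$. Conversely, if the series converges, its sum $f$ lies in $\sC_+$ by Corollary~\ref{cor:supp} and satisfies $(Rf)_\sigma=\varphi_\sigma$ for all $\sigma$.

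\subsection{Entireness is necessary}
Assume that $U\ne\{1\}$, and put $t(m):=-\log\delta(m)$.

\begin{thm}\label{thm:sharp}
Let $\psi\in C^\infty(K/K_M)$, and let $h\in C_c^\infty(\RR)$ be nonnegative and nonzero. The function $\varphi(k,m)=\psi(k)\,h(t(m))$ lies in $R(\sC_+)$ if and only if $\psi$ extends holomorphically to $K_\CC$.
\end{thm}
\begin{proof}
If $\psi$ extends, then $\varphi\in\cE_-$ and Theorem~\ref{thm:main} applies.

Conversely, suppose that $\varphi=TF$ with $F\in\sC$. Then $F_\sigma=DT^\vee\varphi_\sigma$. Put $\ell(\kappa):=\log\delta(\bm(\kappa))\ge0$ for $\kappa\in\Sigma$. We have
\[ T^\vee\varphi_\sigma(k,m)=\int_\Sigma\psi_\sigma(k\kappa)\,h\bigl(t(m)-\ell(\kappa)\bigr)\,d\lambda(\kappa). \]
Right translation by $\kappa^{1/2}$ is self-adjoint on the $\sigma$-isotypic part of $L^2(K)$. So the inner product of $T^\vee\varphi_\sigma(\cdot,m)$ with $\psi_\sigma$ equals $g_\sigma(t(m))$, where
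\[ g_\sigma(t):=\int_\Sigma q_\sigma(\kappa)\,h(t-\ell(\kappa))\,d\lambda(\kappa),\qquad q_\sigma(\kappa):=\int_K|\psi_\sigma(k\kappa^{1/2})|^2\,dk . \]
In particular $g_\sigma\ge0$.

On functions of $t$, the operator $D$ acts as $d_0(\partial_t)$, where $d_0(z):=d(2z\rho_U)$ has degree $\dim U\ge1$. Choose $m_t\in M$ depending continuously on $t$, with $t(m_t)=t$. Then
\[ \sum_\sigma|d_0(\partial_t)g_\sigma(t)|=\sum_\sigma|\langle F_\sigma(\cdot,m_t),\psi_\sigma\rangle|\le\|F(\cdot,m_t)\|_{L^2(K)}\,\|\psi\|_{L^2(K)}, \]
and the right side is locally bounded in $t$. Every $g_\sigma$ vanishes to the left of the support of $h$. So $g_\sigma$ is the convolution of $d_0(\partial_t)g_\sigma$ with the fundamental solution of $d_0(\partial_t)$ supported on $[0,\infty)$, which is a locally bounded function. Hence $\sum_\sigma g_\sigma$ is locally bounded. Integrating over a long interval of $t$, we obtain
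\begin{equation}\label{eqn:bergman}
\sum_\sigma\int_{\ell<r}q_\sigma\,d\lambda<\infty\qquad\text{for every }r.
\end{equation}

By Proposition~\ref{prop:orbit}, the sets $Y_r:=\{k\kappa^{1/2}P_\CC\mid\ell(\kappa)<r\}$ are open and $K$-stable, and they exhaust $Y^\circ$. The $\psi_\sigma$ are holomorphic functions on $Y^\circ$. They are mutually orthogonal in $L^2(Y_r,dy)$, since they belong to different $K$-types. By \eqref{eqn:lambda}, the sum in \eqref{eqn:bergman} is the sum of their squared norms. Thus $\sum_\sigma\psi_\sigma$ converges in every $L^2(Y_r)$, and therefore locally uniformly on $Y^\circ=K_\CC/K_{M,\CC}$. Its sum is a holomorphic extension of $\psi$.
\end{proof}

\begin{cor}
If $U\neq\{1\}$, then $R:\sC_+\to\sC_-$ is not surjective. Its image even omits functions that are real analytic along the $K$-orbits.
\end{cor}
\begin{proof}
Choose $Z\in i\fk$ with $Zv_+\ne0$. The operator $Z$ is Hermitian and $\langle Zv_+,v_+\rangle=0$, because $v_+$ spans a real line. So $\langle e^{sZ}v_+,v_+\rangle$ increases from $1$ to $\infty$ as $s$ runs over $[0,\infty)$. The function $\psi(k)=(2-\langle kv_+,v_+\rangle^2)^{-1}$ is therefore real analytic on $K/K_M$ but not entire.
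\end{proof}

\section{Comparison with the case of $F^n\setminus\{0\}$}\label{sect:Rn}

\subsection{The isomorphism}
Let $G=\SL_n(F)$ with $F=\RR$ or $\CC$ and $n\ge2$, and let $P$ be the stabilizer of the line $Fe_1$. The maps $g\mapsto ge_1$ and $g\mapsto{}^tg^{-1}e_1$ identify functions on $F^n\setminus\{0\}$ with the right $\SL_{n-1}(F)$-invariant functions on $G/U$ and on $G/U^-$. Our support conditions become bounded support and support away from $0$, respectively. The operator $R$ becomes a constant multiple of
\[ \mathcal Mf(\xi):=\int_{\xi\cdot x=1}f(x)\,d\mu_\xi,\qquad d\mu_\xi\,d(\xi\cdot x)=dx. \]
The operators $T$, $T^\vee$, $D$ commute with right translations by $M$. So Theorem~\ref{thm:main} contains the Archimedean isomorphism of \cite{W1} and extends it to $K$-entire functions.

\subsection{The formula on $\RR^n$}
Let $F=\RR$. A $K$-entire function $\varphi$ has a value at each $\zeta\in\CC^n$ with $\zeta\cdot\zeta>0$, by holomorphic continuation along the complex spheres.

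\begin{cor}
Let $\varphi$ be a $K$-entire function on $\RR^n\setminus\{0\}$ that vanishes near $0$. For $r>0$ and $\omega\in S^{n-1}$,
\[ \mathcal M^{-1}\varphi(r\omega)=\Bigl(-\frac1{2\pi}\frac{\partial}{\partial r}\Bigr)^{n-1}\ \frac1r\int_{y\perp\omega,\ \|y\|<1}\varphi\Bigl(\frac{\omega+iy}{r}\Bigr)\,dy , \]
where $dy$ denotes Lebesgue measure on $\omega^\perp\subset\RR^n$.
\end{cor}
\begin{proof}
For a unit vector $\eta\perp e_1$ and $y=\tanh(s)\,\eta$, put
\[ \kappa_y:=\exp\bigl(is(\eta\,{}^te_1-e_1{}^t\eta)\bigr). \]
Then $\kappa_ye_1=\cosh(s)(e_1+iy)$, and $\bm(\kappa_y)$ is real with first entry $\cosh s$. Every line $\CC z$ with $z\cdot z\neq0$ is a $K$-translate of some $\CC\kappa_y^{1/2}e_1$. So $\Sigma=\{\kappa_y\mid\|y\|<1\}$ by Proposition~\ref{prop:orbit}.

A unit vector $z$ on such a line satisfies $|z\cdot z|^2=1-\|y\|^2$. Let $z$ be uniformly distributed on the unit sphere of $\CC^n$. The Gram matrix of its real and imaginary parts is an affine function of $z\cdot z$, with determinant $(1-|z\cdot z|^2)/4$. By Wishart's formula, its density is proportional to $\det^{(n-3)/2}$. Hence $\|y\|$ has density proportional to $\|y\|^{n-2}$. Since $\lambda$ is invariant under $K_M$ and under $y\mapsto-y$, it is the normalized Lebesgue measure on the ball $B^{n-1}$. Thus $T^\vee\varphi(r\omega)$ is the average of $\varphi((\omega+iy)/r)$ over the ball.

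Next, $\delta=r^n$. Applying \eqref{eqn:weyl} to $V=\operatorname{Sym}^j\CC^n$ shows that $D$ acts as
\[ \frac1{(n-1)!}\prod_{j=1}^{n-1}(j-r\partial_r)=\frac{r^n}{(n-1)!}\,(-\partial_r)^{n-1}\,r^{-1}. \]
Finally $\mathcal M=\frac12\mes(S^{n-1})\,R$, because $\int_{\RR^{n-1}}(1+\|x\|^2)^{-n/2}dx=\frac12\mes(S^{n-1})$. The constant in the statement comes from
\[ \tfrac12\mes(S^{n-1})\mes(B^{n-1})\,(n-1)!=(2\pi)^{n-1}. \qedhere \]
\end{proof}

\end{document}
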